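\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\DD}{\cat{D}}
\newcommand{\VV}{\cat{V}}
\newcommand{\WW}{\cat{W}}
\newcommand{\Sp}{\cat{Sp}}
\newcommand{\Fin}{\cat{Fin}_*}
\newcommand{\Sch}{\cat{Sch}}
\newcommand{\SpSch}{\cat{SpSch}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\NAlg}{\mathrm{CAlg}^{\mathrm{nu}}}
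\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tens}{\mathrm{Fun}^{L,\otimes}}
\newcommand{\Opl}{\mathrm{Opl}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Inner automorphisms of commutative algebras\\ and the rigidity of spectral algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the isotropy group, or group of extended inner automorphisms, of every commutative algebra in a pointed presentably symmetric monoidal $\infty$-category $\VV$: it is the group of points of the Tannakian fundamental group of $\VV$. The same method shows that an additive $\VV$, with its tensor product, can be recovered from the bare $\infty$-category of its commutative algebras. In particular, the $\infty$-category of $\Einf$-rings has a contractible space of autoequivalences. We also show that the identity is the only natural endomorphism of the $\Einf$-rings over any base, so that there is no Frobenius even over $\mathbb{F}_p$. Finally, every equivalence between the $\infty$-categories of spectral schemes over two bases comes from a unique equivalence of the bases.
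\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An element of a group $G$ acts by conjugation on $G$, and also on every group that receives a homomorphism from $G$. Bergman~\cite{bergman} proved that the families obtained in this way are precisely the natural automorphisms of the projection $G/\cat{Grp}\to\cat{Grp}$. This description of inner automorphisms makes sense in any category, and equally well in any $\infty$-category.

\begin{definition}
Let $X$ be an object of an $\infty$-category $\CC$, and let $P_X\colon X/\CC\to\CC$ be the projection. The \emph{isotropy monoid} $\MM(X)$ is the space of natural endomorphisms of $P_X$ under composition. The \emph{isotropy group} $\ZZ(X)\subseteq\MM(X)$ consists of the invertible ones.
\end{definition}

Hofstra and Karvonen~\cite{hk} developed this theory in dimension two and proved that the isotropy $2$-group of a monoidal category is its Picard $2$-group. Once again, the only natural symmetries are conjugations. In a commutative setting conjugation is trivial, and one would like to know what remains.

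For ordinary commutative rings the isotropy group vanishes~\cite{hps}, although the isotropy monoid of $\mathbb{F}_p$ contains the Frobenius. For $\Einf$-rings it is less clear what to expect. They carry power operations, which are not built from sums and products. They also have a Frobenius $B\to B^{tC_p}$~\cite{ns}, which on suitable subcategories becomes a natural endomorphism~\cite{yuan}. The question is moreover part of a larger one. The isotropy group of an initial object is the loop space of the space of autoequivalences of $\CC$, so it is natural to ask for all the symmetries of an $\infty$-category of commutative algebras at once.

In this work we answer these questions. By a \emph{tensor category} we mean a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable; no duals are required. A \emph{tensor functor} is a colimit-preserving symmetric monoidal functor. Tensor functors $F\colon\VV\to\WW$ and monoidal transformations form an $\infty$-category $\Tens(\VV,\WW)$, and each such $F$ induces a functor $\CAlg(F)$ between commutative algebras. Our main result says that all symmetries of commutative algebras arise in this way.

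\begin{theorem}\label{thm:main}
Let $\VV$ and $\WW$ be tensor categories.
\begin{enumerate}[label=(\roman*)]
\item If $\VV$ has a zero object, then for every $A\in\CAlg(\VV)$ there is an equivalence of $\infty$-groups
\[\ZZ(A)\simeq\Aut^\otimes\bigl(A\otimes-\colon\VV\to\Mod_A(\VV)\bigr)^{\rev}.\]
\item If $\VV$ and $\WW$ are additive, then the map
\[\Equiv^\otimes(\VV,\WW)\to\Equiv(\CAlg(\VV),\CAlg(\WW))\]
is an equivalence of spaces.
\item If $\VV$ and $\WW$ are stable and $\WW$ is compactly generated, then the functor
\[\Tens(\VV,\WW)\to\Fun(\CAlg(\VV),\CAlg(\WW))\]
is fully faithful.
\end{enumerate}
\end{theorem}

Here $\Equiv$ and $\Equiv^\otimes$ denote spaces of equivalences and of symmetric monoidal equivalences, and $\rev$ reverses the order of composition. The right-hand side of (i) is the group of $A$-points of the fundamental group of $\VV$, defined as for Tannakian categories in~\cite{deligne}. It plays for commutative algebras the role that the Picard $2$-group plays in~\cite{hk}.

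The closest earlier results concern ordinary rings. Clark and Bergman~\cite{cb} found the autoequivalences of the category of algebras over an integral domain, up to isomorphism. Van Dobben de Bruyn~\cite{vddb} proved that equivalences between categories of commutative algebras over arbitrary rings come from unique isomorphisms of the rings. Extending work of Mochizuki~\cite{mochizuki}, he proved the same for categories of schemes. Dwyer and Szymik~\cite{ds} showed that the simplicial algebras over an algebraic theory have the same natural endomorphisms as the discrete ones; for commutative $\mathbb{F}_p$-algebras these are the powers of the Frobenius. We know of no corresponding result for $\Einf$-rings or for general tensor categories.

Two obstacles keep the known methods from applying. First, the computations in~\cite{bergman,hk} evaluate a natural transformation on a few free algebras and analyze the resulting words. The free $\Einf$-ring on one generator already contains the stable homotopy groups of the classifying spaces of all the symmetric groups, and there are infinitely many coherence conditions to control.

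Second, the classical reconstructions recover modules as square-zero extensions, following Beck~\cite{beck}, and then recover the ring as the center of its module category. The first step works for $\Einf$-rings~\cite{bm}, but the center of the $\infty$-category of $A$-modules is the topological Hochschild cohomology of $A$ rather than $A$. One therefore has to recover the tensor product as well. On nonunital commutative algebras over a ring, the tensor product is known to be the \emph{cosmash product}, which is the kernel of the map from the coproduct to the product; see~\cite{cj,rvv,dhv}. That observation underlies Lemma~\ref{lem:exact} below.

We deal with both obstacles by means of the dual numbers. Tensoring with them turns an algebra into a square-zero ideal on its underlying object, and this operation is respected by every functor that preserves finite coproducts. To obtain all coherences at once, we carry out the construction inside an $\infty$-category of oplax monoidal functors, where colimits are pointwise.

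Section~\ref{sec:1d} explains the method for ordinary rings, and Section~\ref{sec:background} collects the background. Parts (i), (ii) and (iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:pointed}, \ref{sec:additive} and~\ref{sec:spectra}, respectively. We obtain the following further results.
\begin{itemize}
\item Theorem~\ref{thm:recognition} characterizes the functors of the form $\CAlg(F)$ in the additive case, in the manner of the Eilenberg--Watts theorem.
\item Every equivalence between the $\infty$-categories of $\Einf$-algebras over two $\Einf$-rings comes from a unique equivalence of the rings (Corollary~\ref{cor:rings}). In particular, $\Aut(\CAlg(\Sp))$ is contractible.
\item The isotropy monoid of every $\Einf$-ring is contractible (Corollary~\ref{cor:nofrobenius}). Thus the Frobenius found in~\cite{ds} has no counterpart for $\Einf$-algebras over $\mathbb{F}_p$.
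\item The theorem of van Dobben de Bruyn on categories of schemes holds for spectral schemes over arbitrary bases (Theorem~\ref{thm:schemes}). The classical theorem is an input to the proof.
\end{itemize}

Our method needs a zero object, so it says nothing about cartesian $\VV$. The classical Frobenius shows that stability cannot be dropped from (iii). We do not know whether compact generation can.

\section{One-dimensional warm-up}\label{sec:1d}

For ordinary commutative rings the method takes only a few lines. We present that case as a guide to the later constructions, which do not depend on it.

Fix a commutative ring $A$. As in~\cite[Section 2]{hk}, we replace $P_A$ by its left adjoint $L_A=A\otimes-$, since taking mates identifies $\MM(A)$ with $\End(L_A)^\rev$. So let $\alpha$ be a natural family of $A$-algebra maps $\alpha_B\colon A\otimes B\to A\otimes B$. The tensor product of commutative rings is their coproduct, and hence naturality forces $\alpha_{B\otimes B'}=\alpha_B\otimes_A\alpha_{B'}$.

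Every abelian group $X$ is an ideal in a ring, namely in the square-zero extension $\mathbb{Z}\oplus X$. On the quotient of $A\otimes(\mathbb{Z}\oplus X)$ by $A$, the transformation $\alpha$ induces a map $D_X\colon A\otimes X\to A\otimes X$, natural in $X$. Write $\delta=D_{\mathbb{Z}}\in A$. This element records the effect of $\alpha$ on the dual numbers $\mathbb{Z}[\varepsilon]$.

We now apply naturality to two ring maps. The first is
\[\mathbb{Z}\oplus(X\otimes Y)\to(\mathbb{Z}\oplus X)\otimes(\mathbb{Z}\oplus Y).\]
It gives $D_{X\otimes Y}=D_X\otimes_AD_Y$, so that $\delta$ is idempotent. The second is the map $\mathbb{Z}\oplus B\to B\otimes\mathbb{Z}[\varepsilon]$ sending $b$ to $b\varepsilon$, where $B$ is a ring that on the left is regarded only as an abelian group. It gives
\begin{equation}\label{eq:warmup}
D_B=\delta\cdot\alpha_B.
\end{equation}

If $\alpha$ is invertible, then $\delta=1$. Equation~\eqref{eq:warmup} then says that $\alpha_B$ does not depend on the multiplication of $B$, and that $\alpha$ comes from the monoidal transformation $D$. For abelian groups naturality gives $D_X=\delta\cdot\id$, so $\alpha$ is the identity. The Frobenius escapes this conclusion because $\varepsilon^p=0$, which means that it has $\delta=0$.

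\section{Higher-dimensional background}\label{sec:background}

From now on \emph{category} means $\infty$-category, and every monoidal structure is symmetric. Categories of functors between large categories are formed in a larger universe. Our general reference is~\cite{ha}. We write $\one$ for a tensor unit, $\NAlg(\VV)$ for the category of nonunital commutative algebras, and $U$ for each forgetful functor from algebras to objects.

A \emph{nonunital monoidal category} is a nonunital commutative algebra in categories. For two of these, $\Opl(\CC,\DD)$ denotes the category of nonunital oplax monoidal functors and monoidal transformations. It is the opposite of the category of nonunital lax monoidal functors $\CC^{\mathrm{op}}\to\DD^{\mathrm{op}}$. We refer to its objects simply as \emph{oplax functors}. They have structure maps $F(X\otimes Y)\to FX\otimes FY$, and we call $F$ \emph{strong} if these are equivalences. Oplax functors can be composed, and they can be tensored pointwise, functorially in both arguments.

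We use the following standard facts, in which $\VV$ and $\WW$ are tensor categories.

\begin{enumerate}[label=(\alph*)]
\item\label{f:alg} The categories $\CAlg(\VV)$ and $\NAlg(\VV)$ are monoidal. The functors $U$ are monoidal and monadic, and they create limits and sifted colimits~\cite[Section 3.2]{ha}. The free nonunital algebra on $X$ is $\coprod_{j\geq1}(X^{\otimes j})_{h\Sigma_j}$. The forgetful functor $r\colon\CAlg(\VV)\to\NAlg(\VV)$ is monoidal. It has a left adjoint $I\mapsto I_+$, with $U(I_+)\simeq\one\amalg UI$~\cite[Proposition 5.4.4.8]{ha}.

\item\label{f:coprod} The tensor product of $\CAlg(\VV)$ is the coproduct~\cite[Proposition 3.2.4.7]{ha}. Let $\Fun^{\amalg}$ denote the category of functors that preserve finite coproducts. Such a functor $\Phi\colon\CAlg(\VV)\to\CAlg(\WW)$ is monoidal in a unique way, and $\Phi\mapsto U\Phi$ is an equivalence
\[\Fun^{\amalg}(\CAlg(\VV),\CAlg(\WW))\simeq\Fun^\otimes(\CAlg(\VV),\WW)\]
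by~\cite[Theorem 2.4.3.18]{ha}. It sends $\CAlg(F)$ to $FU$.

\item\label{f:colim} If $\DD$ is cocomplete, then so is $\Opl(\CC,\DD)$, and its colimits are pointwise. This is dual to~\cite[Corollary 3.2.2.4]{ha}. If $\DD$ is a pointed tensor category, then the constant functor $0$ is a zero object of $\Opl(\CC,\DD)$, because all positive tensor powers of $0$ are $0$. We may therefore form cofibers of maps of oplax functors.

\item\label{f:adj} A left adjoint of a strong functor is canonically oplax, and the unit and counit are monoidal transformations. This is dual to~\cite[Corollary 7.3.2.7]{ha}.

\item\label{f:unit} Let $\CC$ and $\DD$ be monoidal categories with units. Then $\Fun^\otimes(\CC,\DD)$ is a non-full subcategory of $\Opl(\CC,\DD)$. Its objects are the strong functors $F$ for which $F(\one)$ is an invertible object. Its morphisms are the transformations whose component at $\one$ is an equivalence.

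Indeed, an invertible object $e$ with $e\simeq e\otimes e$ is equivalent to $\one$. So the claim about objects is Lurie's theorem that commutative algebras are the same as quasi-unital nonunital ones~\cite[Corollary 5.4.4.7]{ha}, applied to algebras in categories. For morphisms, apply the same theorem with $\Fun([1],\DD)$ in place of $\DD$.
\end{enumerate}

We also need a coherent form of the operation that equips an object with the zero multiplication. Recall that a pointed tensor category receives a unique tensor functor from pointed spaces~\cite[Section 4.8.2]{ha}.

\begin{lemma}\label{lem:triv}
Let $\VV$ be a pointed tensor category. There is a strong functor $\triv\colon\VV\to\NAlg(\VV)$ with the following properties. Write $t$ for the strong functor $*\to\NAlg(\VV)$ obtained by composing $\triv$ with the unit $*\to\VV$.
\begin{enumerate}[label=(\roman*)]
\item There is an equivalence of oplax functors $U\circ\triv\simeq\id$.
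\item There is an equivalence of oplax functors $(-)\otimes t\simeq\triv\circ U$.
\item As an algebra, $t$ is the image of the pointed set $\{0,\varepsilon\}$ with the zero multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the ordered set $\{b<a\}$, with the nonunital monoidal structure in which every product is $b$. Let $\cat{K}$ be the category of nonunital lax monoidal functors $E\to\VV$, with the pointwise tensor product. Let $\cat{K}_0$ be the full subcategory on those $K$ with $K(b)=0$. It is closed under tensoring with arbitrary objects of $\cat{K}$. The projection $p\colon E\to *$ and the terminal object $a$, which is a nonunital algebra in $E$, induce monoidal functors
\[p^*\colon\NAlg(\VV)\to\cat{K},\qquad a^*\colon\cat{K}\to\NAlg(\VV),\qquad a^*p^*\simeq\id.\]

We claim that $Ua^*\colon\cat{K}_0\to\VV$ is an equivalence. By~\cite[Section 2.2.6]{ha}, $\cat{K}$ is the category of nonunital algebras for the Day convolution on $\Fun(E,\VV)$. For $k\geq2$, the convolution of $K_1,\dots,K_k$ is the constant functor at $\bigotimes_iK_i(a)$. A map from it to $K$ is a map $\bigotimes_iK_i(a)\to K(b)$.

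Consider the full suboperad on the functors with $K(b)=0$. Its underlying category is $\VV$, through evaluation at $a$, and we have just seen that all its spaces of operations of arity at least $2$ are contractible. It is therefore the nonunital monoidal structure on $\VV$ whose tensor product is identically zero. The algebras for this structure are monadic over $\VV$, and the unit $X\to X\amalg\coprod_{j\geq2}0$ of the monad is an equivalence. This proves the claim.

Let $\rho\colon\VV\to\cat{K}_0$ be the inverse of this strong equivalence, and set $\triv=a^*\rho$. Then (i) holds by construction. The strong functor $I\mapsto p^*I\otimes\rho(\one)$ takes values in $\cat{K}_0$, and its composite with $Ua^*$ is $U$. It is thus equivalent to $\rho U$, and applying $a^*$ gives (ii). Finally, the lax monoidal functor from $E$ to pointed sets with $b\mapsto\{0\}$ and $a\mapsto\{0,\varepsilon\}$ yields an object of $\cat{K}_0$ with value $\one$ at $a$. That object is equivalent to $\rho(\one)$, which gives (iii).
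\end{proof}

We write $\one[\varepsilon]=t_+$ and call this algebra the \emph{dual numbers} of $\VV$. By (iii), tensor functors preserve it.

\section{Isotropy in the presence of a zero object}\label{sec:pointed}

In this section $\VV$ and $\WW$ are pointed tensor categories. We begin by attaching a derivative to each $\Phi\in\Fun^\amalg(\CAlg(\VV),\CAlg(\WW))$.

By~\ref{f:adj}, the functor $(-)_+$ is oplax. By~\ref{f:colim}, the constant functor $\one$ is initial among oplax functors with values in $\CAlg(\VV)$. We apply the monoidal functor $U\Phi$ to the unique map $\one\to(-)_+$, take the cofiber in oplax functors, and define
\begin{align*}
\Psi_\Phi&=\cofib\bigl(\one\to U\Phi((-)_+)\bigr)&&\text{in }\Opl(\NAlg(\VV),\WW),\\
D\Phi&=\Psi_\Phi\circ\triv&&\text{in }\Opl(\VV,\WW),\\
e_\Phi&=\Psi_\Phi\circ t&&\text{in }\Opl(*,\WW).
\end{align*}
All three are functorial in $\Phi$. The object underlying $e_\Phi$ is $D\Phi(\one)$, which is the cofiber of the unit of the algebra $\Phi(\one[\varepsilon])$.

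Next we compare $D\Phi$ with $\Phi$. Let $B$ range over $\CAlg(\VV)$ and $I$ over $\NAlg(\VV)$. The unit $\eta\colon I\to r(I_+)$ gives a monoidal transformation $rB\otimes I\to r(B\otimes I_+)$. Let $\kappa$ be its transpose. Since $\one$ is initial, there is a unique commutative square
\begin{equation}\label{eq:kappa}
\begin{tikzcd}
\one\ar[r]\ar[d]&(rB\otimes I)_+\ar[d,"\kappa"]\\
B\ar[r]&B\otimes I_+
\end{tikzcd}
\end{equation}
of oplax functors of the pair $(B,I)$. Now apply $U\Phi$. The bottom row becomes the tensor product of $U\Phi(B)$ with the map $\one\to U\Phi(I_+)$. Taking the cofibers of the rows, we get a map of oplax functors
\begin{equation}\label{eq:gamma}
\gamma_\Phi\colon\Psi_\Phi(rB\otimes I)\to U\Phi(B)\otimes\Psi_\Phi(I),
\end{equation}
natural in $\Phi$. For $I=t$, Lemma~\ref{lem:triv}(ii) turns this into a map
\begin{equation}\label{eq:compare}
D\Phi\circ U\to U\Phi\otimes e_\Phi
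\end{equation}
in $\Opl(\CAlg(\VV),\WW)$, again natural in $\Phi$. This is the coherent version of~\eqref{eq:warmup}.

\begin{definition}\label{def:linear}
The functor $\Phi$ is \emph{linear} if $D\Phi$ is strong and preserves colimits, the object $e_\Phi$ is invertible, and~\eqref{eq:compare} is an equivalence. A natural transformation $\alpha\colon\Phi\to\Phi'$ between linear functors is \emph{linear} if $e_\alpha\colon e_\Phi\to e_{\Phi'}$ is an equivalence. We write $\mathrm{Lin}(\VV,\WW)$ for the resulting subcategory of $\Fun(\CAlg(\VV),\CAlg(\WW))$.
\end{definition}

\begin{theorem}\label{thm:linear}
The assignment $F\mapsto\CAlg(F)$ is an equivalence of categories $\Tens(\VV,\WW)\to\mathrm{Lin}(\VV,\WW)$, with inverse $D$.
\end{theorem}

\begin{proof}
Consider first the identity functor of $\CAlg(\VV)$. The composite
\[UI\xrightarrow{U\eta}U(I_+)\to\Psi_{\id}(I)\]
is a monoidal transformation. It is an equivalence, because the cofiber of $\one\to\one\amalg UI$ is $UI$. Hence $\Psi_{\id}\simeq U$ and $D(\id)\simeq\id$ as oplax functors. On underlying objects, the rows of~\eqref{eq:kappa} are the inclusions
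\[\one\to\one\amalg(B\otimes I)\qquad\text{and}\qquad B\to B\amalg(B\otimes I),\]
and $\kappa$ is the identity on the second summand. So $\gamma_{\id}$ is an equivalence.

Now let $F$ be a tensor functor. Then $U\CAlg(F)\simeq FU$, and $F$ preserves cofibers. Therefore $\Psi_{\CAlg(F)}\simeq F\Psi_{\id}$ and $\gamma_{\CAlg(F)}\simeq F\gamma_{\id}$, naturally in $F$. It follows that $\CAlg(F)$ is linear, and that there is an equivalence
\begin{equation}\label{eq:retract}
D(\CAlg(F))\simeq F
\end{equation}
in $\Opl(\VV,\WW)$, natural in $F$. In particular, a monoidal transformation $\theta$ acts on $e$ by the equivalence $\theta_\one$, so that $\CAlg(\theta)$ is linear.

By~\ref{f:unit}, the restriction of $D$ to $\mathrm{Lin}(\VV,\WW)$ takes values in the subcategory $\Tens(\VV,\WW)$ of $\Opl(\VV,\WW)$. Then~\eqref{eq:retract} is an equivalence $D\circ\CAlg\simeq\id$ of endofunctors of that subcategory.

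For the other composite, apply~\ref{f:unit} with $\CC=*$. It shows that the restriction of $\Phi\mapsto e_\Phi$ to $\mathrm{Lin}(\VV,\WW)$ takes values in $\Fun^\otimes(*,\WW)$, which is contractible. Thus $e_\Phi\simeq\one$, naturally in $\Phi$, and~\eqref{eq:compare} becomes a natural equivalence
\[D\Phi\circ U\simeq U\Phi\]
between two functors $\mathrm{Lin}(\VV,\WW)\to\Opl(\CAlg(\VV),\WW)$. Both functors take values in the subcategory $\Fun^\otimes(\CAlg(\VV),\WW)$, so by~\ref{f:unit} the equivalence lies there as well. By~\ref{f:coprod}, it corresponds to a natural equivalence $\CAlg(D\Phi)\simeq\Phi$.
\end{proof}

Let $F$ and $G$ be tensor functors, and let $\alpha\colon\CAlg(F)\to\CAlg(G)$ be any natural transformation. By~\eqref{eq:retract}, the map $e_\alpha$ is an endomorphism of $\one$ in $\Opl(*,\WW)$. We denote its homotopy class by $\delta(\alpha)\in\pi_0\End(\one)$. It commutes with the structure map $\one\to\one\otimes\one$, so it is idempotent. Hence it is invertible only if it equals $1$, and Theorem~\ref{thm:linear} gives the following.

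\begin{corollary}\label{cor:delta}
For tensor functors $F,G\colon\VV\to\WW$, the map
\[\Nat^\otimes(F,G)\to\Nat(\CAlg(F),\CAlg(G))\]
is an equivalence onto the union of the components on which $\delta=1$. These components contain all natural equivalences. In particular, the map $\Tens(\VV,\WW)^{\simeq}\to\Fun(\CAlg(\VV),\CAlg(\WW))^{\simeq}$ of maximal subgroupoids is an inclusion of components.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have $A/\CAlg(\VV)\simeq\CAlg(\Mod_A(\VV))$ by~\cite[Corollary 3.4.1.7]{ha}. Under this equivalence, the left adjoint $L_A$ of $P_A$ is $\CAlg(F)$ for the tensor functor $F=A\otimes-\colon\VV\to\Mod_A(\VV)$. Taking mates gives $\MM(A)\simeq\End(L_A)^\rev$. By Theorem~\ref{thm:linear} and Corollary~\ref{cor:delta}, the homomorphism $\Aut^\otimes(F)\to\Aut(L_A)$ is an equivalence.
\end{proof}

\begin{example}
Theorem~\ref{thm:main}(i) reduces isotropy to familiar computations.
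\begin{itemize}
\item Suppose that the space of tensor functors from $\VV$ to any tensor category is empty or contractible. This holds for pointed spaces, $\Einf$-monoids, connective spectra and spectra~\cite{ggn}. It also holds for the categories of $n$-truncated objects in the first three, and for the Bousfield localizations of spectra. In all these cases every commutative algebra has trivial isotropy.

For instance, commutative algebras in $1$-truncated $\Einf$-monoids are symmetric rig groupoids. Their isotropy $2$-groups in the sense of~\cite{hk} therefore vanish, however large their Picard $2$-groups may be.

\item Let $\VV$ be the ordinary category of representations of an affine group scheme $G$ over a field $k$, and let $A$ be a commutative algebra in $\VV$. A monoidal automorphism of $X\mapsto A\otimes X$, viewed as a functor to plain $A$-modules, is an element $g\in G(A)$~\cite[Proposition 2.8]{dm}. Its components are $G$-equivariant exactly when $g\colon\Spec A\to G$ is equivariant for the conjugation action.

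So $\ZZ(A)$ is the group of such equivariant maps. For $A=k$ we get the $k$-points of the center of $G$, and for the regular representation we get all of $G(k)$. Commutative algebras can thus have nonabelian isotropy.
\end{itemize}
\end{example}

\section{Autoequivalences in the presence of direct sums}\label{sec:additive}

In this section $\VV$ and $\WW$ are additive tensor categories. The conditions of Definition~\ref{def:linear} can then be replaced by exactness conditions.

\begin{theorem}\label{thm:recognition}
A functor $\Phi\colon\CAlg(\VV)\to\CAlg(\WW)$ is equivalent to $\CAlg(F)$ for a tensor functor $F$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ preserves colimits and pullbacks along split epimorphisms, and
\item the cofiber $e_\Phi$ of the unit of $\Phi(\one[\varepsilon])$ is an invertible object.
\end{enumerate}
In that case $F$ is unique up to a contractible space of choices.
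\end{theorem}

The constant functor at $\one$ shows that (ii) does not follow from (i). We first work out what (i) alone implies. We will use repeatedly that in an additive category a map $q\colon X\to Y$ with a section $s$ splits $X$ as $Y\oplus K$, where $K$ is both the fiber of $q$ and the cofiber of $s$. For example, $I\to0$ induces an augmentation $I_+\to\one$, so that
\[U\Phi(I_+)\simeq\one\oplus\Psi_\Phi(I),\]
and $\Psi_\Phi(I)$ is the fiber of the augmentation.

\begin{lemma}\label{lem:exact}
Suppose that $\Phi$ satisfies condition (i) of Theorem~\ref{thm:recognition}. Then $\gamma_\Phi$ is an equivalence, $\Psi_\Phi$ is strong, and $D\Phi$ preserves colimits.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_\Phi$. Naturality of $\kappa$ at $I\to0$ gives a square of algebras
\[\begin{tikzcd}
(rB\otimes I)_+\ar[r,"\kappa"]\ar[d]&B\otimes I_+\ar[d]\\
\one\ar[r]&B.
\end{tikzcd}\]
Naturality at $0\to I$ provides compatible sections of the vertical maps, namely the rows of~\eqref{eq:kappa}. On underlying objects the vertical maps are the projections from $\one\oplus(B\otimes I)$ and from $B\oplus(B\otimes I)$, and $\kappa$ is the identity on their fibers. The square is therefore a pullback along a split epimorphism, and so $U\Phi$ sends it to a pullback. In the resulting square the fibers of the vertical maps agree. These fibers are the cofibers of the sections, so $\gamma_\Phi$ is an equivalence.

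Call a fiber sequence $I'\to I\to I''$ in $\NAlg(\VV)$ \emph{split} if its second map has a section there. In that case $I'_+$ is the pullback of $\one\to I''_+$ along the split epimorphism $I_+\to I''_+$. Applying $U\Phi$ and passing to the fibers of the augmentations, we find that $\Psi$ sends split fiber sequences to split fiber sequences.

We apply this to the sequence
\[I\otimes J\xrightarrow{\eta\otimes J}r(I_+)\otimes J\to J\]
induced by the augmentation of $I_+$. Under $\gamma_\Phi$, the image of the second map is the projection $(\one\oplus\Psi(I))\otimes\Psi(J)\to\Psi(J)$. Consequently the composite
\[\Psi(I\otimes J)\to\Psi(r(I_+)\otimes J)\xrightarrow{\gamma_\Phi}U\Phi(I_+)\otimes\Psi(J)\to\Psi(I)\otimes\Psi(J)\]
is an equivalence.

This composite is the structure map of $\Psi$. To see this, note that the structure map $(I\otimes J)_+\to I_+\otimes J_+$ is $\kappa\circ(\eta\otimes J)_+$, since both maps are transposes of $\eta\otimes\eta$. The quotient map $U\Phi((-)_+)\to\Psi$ is monoidal. Hence the composite above and the structure map of $\Psi$ agree after precomposition with $U\Phi((I\otimes J)_+)\to\Psi(I\otimes J)$, which is a split epimorphism. So $\Psi$ is strong.

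Finally, $\triv$ preserves limits and sifted colimits, because $U$ creates them and $U\circ\triv\simeq\id$. The functors $(-)_+$, $\Phi$ and $U$ preserve sifted colimits too, and hence so does $D\Phi$. Moreover $D\Phi(0)=0$, and the split fiber sequence $\triv(X)\to\triv(X\oplus Y)\to\triv(Y)$ shows that $D\Phi$ preserves direct sums. A functor that preserves sifted colimits and finite coproducts preserves all colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
For a tensor functor $F$, the functor $\CAlg(F)$ is a left adjoint and has $e\simeq\one$. It preserves pullbacks along split epimorphisms, since on underlying objects these have the form $Y'\oplus K$ and $F$ is additive. Conversely, (i) and (ii) imply that $\Phi$ is linear, by Lemma~\ref{lem:exact}. Existence and uniqueness of $F$ then follow from Theorem~\ref{thm:linear} and Corollary~\ref{cor:delta}.
\end{proof}

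An equivalence clearly satisfies (i). To verify (ii), we need to recognize the algebras with zero multiplication without reference to $U$. The next lemma is a form of the description of square-zero extensions in~\cite{beck,bm}. Its proof uses the argument of Pirashvili's vanishing lemma~\cite{pirashvili}. Let $\Fin$ be the category of finite pointed sets.

\begin{lemma}\label{lem:monoid}
Let $S\colon\Fin\to\NAlg(\WW)$ be a commutative monoid for the cartesian product, so that $S(*)=0$ and the maps $S(Q\vee Q')\to S(Q)\times S(Q')$ are equivalences. Then $S\simeq\triv(US)$.
\end{lemma}

\begin{proof}
Put $N=US$. Call a functor $K\colon\Fin\to\WW$ \emph{reduced} if $K(*)=0$. We first show that $\Nat(K\otimes K',N)$ is contractible when $K$ and $K'$ are reduced.

The functor $K\otimes K'$ is the restriction of $H(Q,Q')=K(Q)\otimes K'(Q')$ along the diagonal of $\Fin$. The diagonal has the left adjoint $\vee$, so
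\[\Nat(K\otimes K',N)\simeq\Nat(H,N\circ\vee)\simeq\Nat(H,N\circ\mathrm{pr}_1)\times\Nat(H,N\circ\mathrm{pr}_2).\]
The projection $\mathrm{pr}_1$ has the right adjoint $Q\mapsto(Q,*)$. Hence the first factor is $\Nat(H(-,*),N)$, which is contractible since $H(-,*)=0$. The second factor is contractible for the same reason.

Let $T$ be the free nonunital algebra monad on $\WW$. For reduced $K$, the functor $TK$ is reduced and is the sum of $K$ and the functors $(K^{\otimes j})_{h\Sigma_j}$ for $j\geq2$. By the previous paragraph, the unit $K\to TK$ induces an equivalence $\Nat(TK,N)\to\Nat(K,N)$.

The bar resolution of $\triv(N)$ by free algebras exhibits $\Nat(\triv(N),S)$ as the totalization of the cosimplicial space $[k]\mapsto\Nat(T^kN,N)$. The codegeneracy from degree $k$ to degree $0$ is induced by a composite of units $N\to TN\to\dots\to T^kN$, so it is an equivalence. The cosimplicial space is therefore constant, and the forgetful map
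\[\Nat(\triv(N),S)\to\Nat(N,N)\]
is an equivalence. A preimage of the identity is a map $\triv(N)\to S$, and it is an equivalence because $U$ is conservative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Corollary~\ref{cor:delta}, the map in question is an inclusion of components. So let $\Phi\colon\CAlg(\VV)\to\CAlg(\WW)$ be an equivalence, with inverse $\Phi'$. Lemma~\ref{lem:exact} applies to both functors.

For $Q\in\Fin$, let $Q\wedge\one\in\VV$ be the sum of copies of $\one$ indexed by the non-base points of $Q$. Let $S(Q)$ be the fiber in $\NAlg(\WW)$ of the augmentation
\[r\Phi\bigl(\triv(Q\wedge\one)_+\bigr)\to r\one.\]
Then $US(Q)\simeq D\Phi(Q\wedge\one)$. Since $D\Phi$ is additive, $S$ is a commutative monoid. Let $s$ be its value at the two-element pointed set. The canonical map $s_+\to\Phi(\one[\varepsilon])$ is an equivalence on underlying objects, hence an equivalence of algebras. Therefore
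\[\Psi_{\Phi'}(s)\simeq\cofib\bigl(\one\to U\Phi'\Phi(\one[\varepsilon])\bigr)\simeq\one.\]

On the other hand, Lemmas~\ref{lem:monoid} and~\ref{lem:triv} give $s\simeq\triv(Us)\simeq s\otimes t$, where $t$ is now formed in $\WW$. As $\Psi_{\Phi'}$ is strong, we obtain
\[\one\simeq\Psi_{\Phi'}(s\otimes t)\simeq\Psi_{\Phi'}(s)\otimes e_{\Phi'}\simeq e_{\Phi'}.\]
By symmetry, $e_\Phi\simeq\one$ as well.

Theorem~\ref{thm:recognition} now provides tensor functors $F$ and $F'$ with $\Phi\simeq\CAlg(F)$ and $\Phi'\simeq\CAlg(F')$. Both $\CAlg(F'F)$ and $\CAlg(FF')$ are equivalent to identity functors. By Corollary~\ref{cor:delta}, so are $F'F$ and $FF'$. Hence $F$ is a monoidal equivalence.
\end{proof}

For an $\Einf$-ring $R$, write $\CAlg_R$ for the category of $\Einf$-algebras over $R$. If $R$ is connective, write $\CAlg_R^\cn$ for the subcategory of connective ones.

\begin{corollary}\label{cor:rings}
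For $\Einf$-rings $R$ and $R'$, base change defines an equivalence
\[\Equiv(R,R')\simeq\Equiv(\CAlg_R,\CAlg_{R'}).\]
If $R$ and $R'$ are connective, it also defines an equivalence $\Equiv(R,R')\simeq\Equiv(\CAlg^\cn_R,\CAlg^\cn_{R'})$. In particular, the category of $\Einf$-rings and the category of connective $\Einf$-rings have contractible spaces of autoequivalences.
\end{corollary}

\begin{proof}
For any tensor category $\VV$, the functor $R\mapsto\Mod_R(\VV)$ from $\CAlg(\VV)$ to tensor categories under $\VV$ is fully faithful~\cite[Corollary 4.8.5.21]{ha}. Spectra are initial among stable tensor categories, and connective spectra are initial among additive ones~\cite{ggn}. So in both cases $\Equiv(R,R')$ is the space of monoidal equivalences between the module categories, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

For example, if $R$ is a Lubin--Tate spectrum, then $\Aut(\CAlg_R)$ is the extended Morava stabilizer group, by the Goerss--Hopkins--Miller theorem~\cite{gh}.

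\section{Commutative ring spectra}\label{sec:spectra}

We turn to noninvertible transformations. By Corollary~\ref{cor:delta}, part (iii) of Theorem~\ref{thm:main} amounts to the statement that $\delta$ always equals $1$. The reason is that an $\Einf$-ring can have a unit in nonzero degree. A ring map must preserve such a unit, whereas nonlinear operations die under repeated suspension.

We start with an elementary observation. The \emph{telescope} of an endomorphism $\theta$ of $X$ is the colimit of $X\xrightarrow{\theta}X\xrightarrow{\theta}\cdots$.

\begin{lemma}\label{lem:telescope}
Let $\theta$ be an endomorphism of an object in a cocomplete stable category. If the telescope of $\theta$ vanishes, then $1-\theta$ is an equivalence.
\end{lemma}

\begin{proof}
Regard $\theta$ as a diagram indexed by $B\mathbb{N}$. Its colimit is the cofiber of $1-\theta$. This colimit can also be computed by first taking the left Kan extension along $B\mathbb{N}\to B\mathbb{Z}$. The value of that extension is the telescope, so the colimit is zero.
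\end{proof}

Let $\WW$ be a stable tensor category and $i\colon\Sp\to\WW$ the unique tensor functor. For $X\in\WW$, write $\pi_nX$ for the group of homotopy classes of maps $\Sigma^n\one\to X$. If $B$ is an $\Einf$-ring, then $\pi_*(iB)$ is a graded-commutative ring. We use the same letter for an element of $\pi_*B$ and for its image in $\pi_*(iB)$.

Let $R$ be the periodic complex bordism spectrum, the Thom spectrum over $\mathbb{Z}\times BU$ (see for instance~\cite{hy}). It is an $\Einf$-ring with a unit $\beta\in\pi_2R$, and it contains $\MU$ as a direct summand.

\begin{lemma}\label{lem:periodic}
Let $\alpha$ be a natural endomorphism of $\CAlg(i)$. Then $\delta(\alpha)$ maps to $1$ in $\pi_0(iR)$.
\end{lemma}

\begin{proof}
For an $R$-module $M$, let $P(M)=\bigoplus_{j\geq1}\Sym^j_R(M)$ be the augmentation ideal of the free $R$-algebra $\Sym_R(M)$. We call $j$ the \emph{weight}. The transformation $\alpha$ commutes with the augmentations, so it induces a natural endomorphism $a$ of the functor $iP\colon\Mod_R\to\WW$. The components of $\alpha$ are ring maps and commute with $R\to\Sym_R(M)$. Hence
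\begin{equation}\label{eq:semilinear}
a(cy)=\alpha_R(c)\,a(y)\qquad\text{for }c\in\pi_*(iR)\text{ and }y\in\pi_*(iP(M)).
\end{equation}

Since $P(0)=0$, there are assembly maps $\Sigma P(M)\to P(\Sigma M)$. Define
\[\sigma\colon\Sigma^2P(R)\to P(\Sigma^2R)\xrightarrow{P(\beta)}P(R),\]
where the first map is the double assembly map. The map $\sigma$ is $R$-linear, it preserves weights, and in weight $1$ it is multiplication by $\beta$. We also write $\sigma$ for $i\sigma$. It commutes with $a$, because $a$ is natural and assembly maps are natural in the functor.

Let $x\in\pi_0P(R)$ be the free generator. Put $y=a(x)$ and $\lambda=\alpha_R(\beta)$. Then $\lambda$ is a unit of $\pi_*(iR)$, and~\eqref{eq:semilinear} gives
\[\sigma(y)=a(\sigma x)=a(\beta x)=\lambda y.\]
Let $Q\subseteq P(R)$ be the sum of the terms of weight at least $2$, and write $y=ux+y'$ with $u\in\pi_0(iR)$ and $y'\in\pi_0(iQ)$. The endomorphism $\theta=\lambda^{-1}\sigma$ of $iQ$ satisfies $\theta(y')=y'$.

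We claim that the telescope of $\theta$ vanishes. The equivalences $P(\beta^n)$ identify the colimit of the sequence $Q\to\Sigma^{-2}Q\to\Sigma^{-4}Q\to\cdots$ given by $\sigma$ with
\[\bigoplus_{j\geq2}\Bigl(\colim_n\Sigma^{-2n}(\Sigma^{2n}R)^{\otimes_Rj}\Bigr)_{h\Sigma_j}.\]
Before taking orbits, the transition maps are induced by the diagonal $S^2\to S^{2j}$, which is null for $j\geq2$. So this colimit is zero, and it remains zero after applying $i$. As $\sigma$ is $iR$-linear, it commutes with multiplication by the unit $\lambda$. The powers of $\lambda$ therefore identify the sequence given by $\sigma$ with the one given by $\theta$, and the claim follows. By Lemma~\ref{lem:telescope} we get $y'=0$. Thus $\alpha(x)=ux$.

It remains to apply naturality to two maps of $R$-algebras. The map $\Sym_R(R)\to R$ with $x\mapsto1$ shows that $u=\alpha_R(1)=1$. The map $\Sym_R(R)\to R\otimes\mathbb{S}[\varepsilon]$ with $x\mapsto\varepsilon$ then shows that $\alpha(\varepsilon)=\varepsilon$ in $\pi_0\,i(R\otimes\mathbb{S}[\varepsilon])$. But in $\pi_0\,i(\mathbb{S}[\varepsilon])$ we have $\alpha(\varepsilon)=\delta(\alpha)\varepsilon$, by the definition of $\delta$ and because $\alpha$ commutes with the augmentation. Comparing the two along $\mathbb{S}[\varepsilon]\to R\otimes\mathbb{S}[\varepsilon]$ proves the lemma.
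\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $F,G\colon\VV\to\WW$ be tensor functors, and let $\alpha\colon\CAlg(F)\to\CAlg(G)$ be a natural transformation. By Corollary~\ref{cor:delta} it suffices to show that $\delta(\alpha)=1$. Restriction along the tensor functor $\Sp\to\VV$ turns $\alpha$ into an endomorphism of $\CAlg(i)$. It does not change $\delta(\alpha)$, since tensor functors preserve the dual numbers.

Let $Y$ be the direct summand of $\one\in\WW$ on which the idempotent $1-\delta(\alpha)$ acts as the identity. By Lemma~\ref{lem:periodic} we have $Y\otimes iR=0$, and hence $Y\otimes i\MU=0$.

Let $K$ be a compact object of $\WW$. Then $K'=K\otimes Y$ is a summand of $K$, so it is compact. Its endomorphism ring spectrum therefore satisfies
\[\mathrm{end}(K')\otimes\MU\simeq\mathrm{map}(K',K'\otimes i\MU)=0.\]
The nilpotence theorem~\cite[Theorem 1(i)]{dhs} states that for any ring spectrum $E$, the kernel of $\pi_*E\to\MU_*E$ consists of nilpotent elements. So the unit of $\mathrm{end}(K')$ is nilpotent, which means that $K'=0$. The functor $-\otimes Y$ thus kills every compact object, and hence every object. It follows that $Y=0$ and $\delta(\alpha)=1$.
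\end{proof}

\begin{corollary}\label{cor:nofrobenius}
Let $\VV$ be a compactly generated stable tensor category and $A\in\CAlg(\VV)$. Then
\[\MM(A)\simeq\End^\otimes\bigl(A\otimes-\colon\VV\to\Mod_A(\VV)\bigr)^\rev.\]
In particular, the isotropy monoid of every $\Einf$-ring is contractible.
\end{corollary}

\begin{proof}
The category $\Mod_A(\VV)$ is stable and compactly generated, and $\MM(A)\simeq\End(L_A)^\rev$. So the first claim follows from Theorem~\ref{thm:main}(iii). For the second, note that $\Tens(\Sp,\WW)$ is a contractible category for every stable $\WW$, as one sees by applying the initiality of $\Sp$ to $\WW$ and to $\Fun([1],\WW)$.
\end{proof}

Taking $A=\mathbb{F}_p$, we see that every natural family of $\Einf$-ring maps $B\to B$, defined on all $\Einf$-algebras over $\mathbb{F}_p$, is the identity. A lift of the Frobenius must therefore change its target, as in~\cite{ns}, or be defined on a smaller category, as in~\cite{yuan}.

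\section{Spectral schemes}\label{sec:schemes}

We finish by globalizing Corollary~\ref{cor:rings}. Spectral schemes are understood as in~\cite[Section 1.1]{sag}, so that their structure sheaves are connective. We write $\SpSch_S$ for the category of spectral schemes over $S$, and $X_0=(|X|,\pi_0\mathcal{O}_X)$ for the ordinary scheme underlying $X$.

We recall three facts from~\cite[Chapter 1]{sag}. The category $\Sch_{S_0}$ of ordinary schemes over $S_0$ is the full subcategory of $\SpSch_S$ on the objects with discrete structure sheaf, and $X\mapsto X_0$ is right adjoint to its inclusion. A spectral scheme $X$ is affine if and only if $X_0$ is. Finally, the functor of points on affine spectral schemes is fully faithful, that is, the affine ones form a dense subcategory.

\begin{theorem}\label{thm:schemes}
For all spectral schemes $S$ and $S'$, pullback defines an equivalence of spaces
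\[\Equiv(S',S)\simeq\Equiv(\SpSch_S,\SpSch_{S'}).\]
In particular, the category of all spectral schemes has a contractible space of autoequivalences.
\end{theorem}

We will use the theorem of van Dobben de Bruyn~\cite[Theorem 1]{vddb}, which says that every equivalence $\Sch_{S_0}\to\Sch_{S'_0}$ is isomorphic to pullback along a unique isomorphism $S'_0\to S_0$. To bring it to bear, we must recognize the ordinary schemes among the spectral ones.

\begin{lemma}\label{lem:classical}
An object $X$ of $\SpSch_S$ has a discrete structure sheaf if and only if $\Map_S(X,Y)$ is discrete for every $Y$ in $\SpSch_S$.
\end{lemma}

\begin{proof}
If $X$ is an ordinary scheme, then $\Map_S(X,Y)\simeq\Map_{S_0}(X,Y_0)$ is a set. Conversely, suppose that $\pi_n\mathcal{O}_X\neq0$ for some $n\geq1$. The quasi-coherent sheaf $M=\Sigma^{-n}\tau_{\geq n}\mathcal{O}_X$ is connective. Let $Y\to X$ be the relative spectrum of $\Sym_{\mathcal{O}_X}(M)$. Its space of sections is $\Map(M,\mathcal{O}_X)$. This space is not discrete, because the canonical map $\tau_{\geq n}\mathcal{O}_X\to\mathcal{O}_X$ is a nonzero element of its $n$-th homotopy group. But the space of sections is also a fiber of $\Map_S(X,Y)\to\Map_S(X,X)$, so these two spaces cannot both be discrete.
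\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schemes}]
Let $\Phi\colon\SpSch_S\to\SpSch_{S'}$ be an equivalence. By Lemma~\ref{lem:classical}, it restricts to an equivalence $\Sch_{S_0}\to\Sch_{S'_0}$. This restriction is pullback along an isomorphism $g\colon S'_0\to S_0$. Passing to the right adjoints of the inclusions gives $(\Phi X)_0\cong g^*(X_0)$.

We draw two consequences. First, $X$ is affine if and only if $\Phi X$ is. Second, for an open subscheme $V\subseteq S$, the map $X\to S$ factors through $V$ if and only if $\Phi X\to S'$ factors through $g^{-1}V$. Since $V$ is terminal among the objects that factor through it, we get $\Phi(V)\simeq g^{-1}V$.

Suppose now that $S=\Spec R$ and $S'=\Spec R'$ are affine. Restricting to affine objects gives maps
\[\Equiv(S',S)\to\Equiv(\SpSch_S,\SpSch_{S'})\to\Equiv(\CAlg_R^\cn,\CAlg_{R'}^\cn).\]
The affine objects are dense and an equivalence preserves all colimits that exist, so each $\Phi$ is the left Kan extension of its restriction. The second map is therefore an inclusion of components. The composite is an equivalence by Corollary~\ref{cor:rings}. Hence both maps are equivalences.

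In the general case we argue locally on the base. A homeomorphism between the spaces underlying two schemes is determined by its effect on open sets. So both sides of the theorem are disjoint unions, indexed by the homeomorphisms $h\colon|S'|\to|S|$ that underlie isomorphisms $S_0'\cong S_0$. Fix such an $h$, and write $V'=h^{-1}V$ for open $V\subseteq S$. Note that $V'$ is affine whenever $V$ is. Define
\begin{itemize}
\item $\mathcal{I}(V)$ to be the space of equivalences $V'\to V$ lying over $h$, and
\item $\mathcal{J}(V)$ to be the space of equivalences $\SpSch_V\to\SpSch_{V'}$ that send $V_1$ to $V_1'$ for every open $V_1\subseteq V$.
\end{itemize}
We must show that $\mathcal{I}(S)\to\mathcal{J}(S)$ is an equivalence.

The presheaf $\mathcal{I}$ is the sheaf of equivalences between $\mathcal{O}_S$ and $h_*\mathcal{O}_{S'}$. We claim that $\mathcal{J}$ is the sheaf of equivalences between the two sheaves of categories $V\mapsto\SpSch_V$ and $V\mapsto\SpSch_{V'}$.

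Indeed, for $V_1\subseteq V$ the restriction functor $\SpSch_V\to\SpSch_{V_1}$ is the product with $V_1$. It has a fully faithful left adjoint, so it is a localization. An element of $\mathcal{J}(V)$ commutes with the products with all the $V_1$. It thus descends along all these localizations, in a unique way, to an equivalence of sheaves over $V$. Conversely, an equivalence of sheaves over $V$ commutes with the left adjoints of the restriction functors, and so it sends $V_1$ to $V_1'$. This proves the claim.

We now have a map of sheaves $\mathcal{I}\to\mathcal{J}$ that is an equivalence on affine open sets. Every open subset of an affine scheme is covered by affine opens whose finite intersections are affine. By \v{C}ech descent, the map is an equivalence on all such subsets. These include the finite intersections of the members of any affine cover of $S$, so a second application of descent completes the proof.
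\end{proof}

\end{document}
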